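\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\widetilde{\mathbb{Z}}^d}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\ph}{\widetilde{\phi}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oo}{\mathbf{0}}
\newcommand{\pos}{\xleftrightarrow{\ge 0}}
\newcommand{\con}[1]{\xleftrightarrow{(#1)}}
\newcommand{\ncon}[1]{\overset{(#1)}{\nleftrightarrow}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

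\title[A short proof of quasi-multiplicativity]{A short proof of quasi-multiplicativity for metric graph Gaussian free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Ding (2024) showed that the critical level-set of the Gaussian free field (GFF) on the metric graph $\widetilde{\mathbb{Z}}^d$ is quasi-multiplicative, with correction factor $N^{(6-d)\land 0}$, up to an error $N^{o(1)}$ when $d=6$. We give a short proof of this theorem for all $d\ge 3$ under the original hypotheses, with a smaller error when $d=6$.

We split a connection between two sets according to the first pair of connected points. This expresses the connecting probability exactly as a sum of two-point functions with random zero boundary conditions. These are determined by Green's functions, and the sum is then factorized by the FKG inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

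This paper concerns the probability that the critical level-set of a metric graph Gaussian free field (GFF) connects two general sets. We begin with the model. Let $d\ge 3$. The metric graph $\Zt$ arises from $\Z^d$ when every nearest-neighbor edge $e$ is replaced by a compact interval $I_e$ of length $d$. The GFF $\{\ph_v\}_{v\in\Zt}$ is the continuous centered Gaussian field with the following two properties.
\begin{enumerate}
\item On $\Z^d$, its covariance is the Green's function of the simple random walk.
\item Conditionally on the values on $\Z^d$, it is interpolated along the intervals $I_e$ by independent bridges of a Brownian motion with variance $2$ per unit time.
\end{enumerate}
We write $A\pos A'$ if some path in $\{\ph\ge 0\}$ joins $A$ to $A'$. Lupu \cite{Lupu} proved that the level $0$ is critical and that the clusters at this level are bounded.

Let $B(N):=[-N,N]^d\cap\Z^d$, and let $\partial B(N)$ be its inner vertex boundary. The one-arm probability and the crossing probability are
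\[
\theta_d(N):=\PP\big(\oo\pos\partial B(N)\big),\qquad \rho_d(n,N):=\PP\big(B(n)\pos\partial B(N)\big).
\]
We write $f\lesssim g$ if $f\le Cg$ with $C=C(d)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Put $\varsigma(N):=\ln\ln(N)/\ln^{1/2}(N)$ for $N\ge e^2$, and $\varsigma(N):=0$ otherwise. For $N\ge n\ge 1$, the following estimates are known:
\begin{align}
&3\le d\le 5: &\theta_d(N)&\asymp N^{-\frac d2+1}, &\rho_d(n,N)&\asymp (n/N)^{\frac d2-1};\label{input_low}\\
&d=6: &\theta_6(N)&\lesssim N^{-2+\varsigma(N)}, &\rho_6(n,N)&\lesssim (n/N)^{2}N^{2\varsigma(N)};\label{input_six}\\
&d\ge 7: &\theta_d(N)&\asymp N^{-2}, &\rho_d(n,N)&\asymp (n^{d-4}N^{-2})\land 1.\label{input_high}
\end{align}
The bounds on $\theta_d$ come from \cite{DW,CDhigh,CDone} (see also \cite{DPRone} for $d=3$), and those on $\rho_d$ are \cite[Theorem 1.2]{CDone}. New proofs of one-arm estimates were recently given in \cite{Gao,RSZ}.

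\subsection{Quasi-multiplicativity}

Basu and Sapozhnikov \cite{BS} conjectured that in Bernoulli percolation with $d<6$, the probability of a connection across an annulus is comparable to the product of the probabilities that the two target sets reach the middle of the annulus. Cai and Ding \cite[Theorem 1.1]{CDqm} proved a version of this property for the GFF. Our purpose is to reprove their theorem.

Throughout, $D$, $D_1$ and $D_2$ denote finite unions of compact connected subsets of $\Zt$, and $\PP^D$ is the law of the GFF conditioned to vanish on $D$. Let $\Bt(N)$ be the union of the intervals $I_e$ having an endpoint in $B(N-1)$. This set is empty when $N<1$.

\begin{theorem}\label{thm_QM}
For every $d\ge 3$ there are constants $C_1>c_1>0$ with the following property. For $N\ge 1$ and $A_1,A_2,D_1,D_2\subset\Zt$, write
\[
\mathbf P:=\PP^{D_1\cup D_2}\big(A_1\pos A_2\big),\qquad \mathbf P_i:=\PP^{D_i}\big(A_i\pos\partial B(N)\big),\quad i\in\{1,2\}.
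\]
\begin{enumerate}
\item If $3\le d\le 5$, $A_1,D_1\subset\Bt(c_1N)$ and $A_2,D_2\subset[\Bt(C_1N)]^c$, then
\begin{equation}\label{QM_low}
\mathbf P\asymp\mathbf P_1\mathbf P_2.
\end{equation}
\item If $d=6$, $A_1,D_1\subset\Bt(c_1N^{1-\varsigma(N)})$ and $A_2,D_2\subset[\Bt(C_1N^{1+\varsigma(N)})]^c$, then
\begin{equation}\label{QM_six}
N^{-2\varsigma(N)}\mathbf P_1\mathbf P_2\lesssim\mathbf P\lesssim\mathbf P_1\mathbf P_2.
\end{equation}
\item If $d\ge 7$, $A_1,D_1\subset\Bt(c_1N^{\frac2{d-4}})$ and $A_2,D_2\subset[\Bt(C_1N^{\frac{d-4}2})]^c$, then
\begin{equation}\label{QM_high}
\mathbf P\asymp N^{6-d}\,\mathbf P_1\mathbf P_2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[the critical dimension]
In \cite{CDqm}, the lower and upper bounds for $d=6$ carry the factors $N^{-10\varsigma(N)}$ and $N^{\varsigma(N)}$, so (\ref{QM_six}) is slightly stronger. The preprint \cite{Gao} shows that $\theta_6(N)\asymp N^{-2}\ln^{1/2}(N)$ for large $N$. We do not use this result. Inserted into (\ref{six_final}), it replaces $N^{-2\varsigma(N)}$ by $1/\ln(N)$.
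\end{remark}

\begin{remark}[comparison with the original proof]
The proof in \cite{CDqm} passes through four regularity propositions for point-to-set and boundary-to-set connecting probabilities. It uses harmonic averages together with the formula of \cite{LW}, a decomposition of loops into crossing paths, a stochastic domination for these paths, the BKR inequality, tree expansions and second moment estimates. We need none of these, and we use no result of \cite{CDqm}.

Our tools are the isomorphism theorem, the strong Markov property, the FKG inequality and standard random walk estimates. As in \cite{CDqm}, we take (\ref{input_low})--(\ref{input_high}) as known. In fact the bounds on $\theta_d$ suffice; see Remark \ref{remark_crossing}.
\end{remark}

\begin{remark}[related work]
Theorem \ref{thm_QM} was used in \cite{CDiic} to construct the incipient infinite cluster, and it is also an input to \cite{CDsep}. Werner \cite{Werner} later constructed the incipient infinite cluster directly from his switching identity. Crossing estimates in low dimensions are developed further in \cite{DPRfractal}. We are not aware of a proof of Theorem \ref{thm_QM} other than the one in \cite{CDqm}.
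\end{remark}

\textbf{Statements about constants.} Constants depend only on $d$ unless another parameter is displayed. Those with a numerical subscript keep their values, while the others may change from line to line.

\subsection{Intuition behind the proof}

Order the points of $A_1$ and $A_2$. If these sets are connected, let $x$ be the first point of $A_1$ connected to $A_2$, and let $y$ be the first point of $A_2$ connected to $x$. Once the clusters of all earlier points are deleted, $x$ and $y$ are connected in what remains. By Lupu's arcsine formula, the conditional probability of this connection is comparable to a normalized Green's function killed on the deleted clusters.

We cut this Green's function at an inner sphere and at an outer sphere. This gives three factors, all decreasing in the loop soup. With positive probability, the first factor sees only the clusters of $A_1$ and the last sees only the clusters of $A_2$. The middle factor is on average of the same order as without killing. The FKG inequality then bounds $\mathbf P$ from below by a function of $(A_1,D_1)$ times a function of $(A_2,D_2)$. The same decomposition gives a matching upper bound. Finally, we identify the two functions by substituting the origin or a box boundary for one of the sets. The correction factor appears only at this last step.

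Several ingredients have precedents. Singling out the first connected point is a classical device, and the sign argument in Lemma \ref{lemma_arcsine} is Lupu's \cite{Lupu}. The idea of applying the FKG inequality to a Green's function killed on a cluster, and of estimating its mean as in Lemma \ref{lemma_green}, is taken from the study of point-to-set probabilities in \cite[Section 3]{CDqm}. Lemma \ref{lemma_SL} is an inequality of Simon--Lieb type \cite{Simon,Lieb}. For high-dimensional Bernoulli percolation, reversed Simon--Lieb inequalities are proved in \cite{PS,Schapira}, and the capacity introduced in \cite{ASS} plays a role similar to that of the quantity (\ref{def_mass}).

\subsection{Organization of the paper}

Section \ref{section_prelim} contains notations and basic tools. Section \ref{section_first} introduces the decomposition at the first connected point. Section \ref{section_factor} proves the factorization, from which Theorem \ref{thm_QM} is deduced in Section \ref{section_QM}.

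\section{Preliminaries}\label{section_prelim}

\subsection{Basic notations}

\begin{itemize}
\item We view $\Zt$ as the union of the lattice edges in $\mathbb R^d$, and $|\cdot|$ is the $\ell^\infty$-norm. Thus $\partial B(t)=\{z\in\Z^d:|z|=\lfloor t\rfloor\}$. Moreover, $\Bt(t)\subset\{|v|\le\lfloor t\rfloor\}$ and $[\Bt(t)]^c\subset\{|v|\ge\lfloor t\rfloor\}$.

\item For an integer $k\ge 1$, we say that $\partial B(k)$ \emph{separates $x$ from $y$} if either $|x|\le k-1$ and $|y|\ge k$, or $|x|\ge k+1$ and $|y|\le k$. Every path from $x$ to $y$ then visits $\partial B(k)$. For two sets, we require this for all pairs of points.

\item We fix a total order on $\Zt$. For $x\in A$, let $A^x:=\{x'\in A:x'<x\}$.

\item We write $\EE[X;\mathsf A]$ for $\EE[X\mathbf 1_{\mathsf A}]$, omit the braces around single points, and interpret $0/0$ as $0$.
\end{itemize}

\subsection{Brownian motion on $\Zt$}

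Let $\Pt_v$ be the law of the Brownian motion $\widetilde S$ on $\Zt$ started from $v$ (see \cite[Section 2]{Lupu}). For a closed set $K$, let $\tau_K$ be its hitting time and let $G_K$ be the Green's function killed on $K$. It is normalized so that $G_D$ is the covariance under $\PP^D$. The function $G_K$ is symmetric and decreasing in $K$, it vanishes when an argument lies in $K$, and
\begin{equation}\label{green_hit}
G_K(v,w)=\Pt_v(\tau_w<\tau_K)\,G_K(w,w).
\end{equation}

We use three standard estimates (see \cite[Chapters 4 and 6]{LL}). With $G:=G_\emptyset$, the first two are
\begin{equation}\label{green_free}
G(v,w)\asymp(1+|v-w|)^{2-d},\qquad \Pt_v(\tau_{\partial B(k)}<\infty)\lesssim(k/|v|)^{d-2}\ \text{ for }|v|\ge k\ge 1.
\end{equation}
For the third, let $r\ge 8$ and $R\ge 4r$ be integers, and set $W:=\{|v|\le r/2\}\cup\{|v|\ge 2R\}$. Then
\begin{equation}\label{green_annulus}
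G_W(z,w)\gtrsim R^{2-d}\quad\text{for all }z,w\in\Z^d\text{ with }r\le|z|,|w|\le R.
\end{equation}
Indeed, from $z$ or $w$ the Brownian motion reaches $\partial B(R)$ before $W$ with probability bounded from below. For $z,w\in\partial B(R)$, the bound follows from the estimate for the Green's function of a ball and a Harnack chain along $\partial B(R)$.

\textbf{Normalized exit distribution.} Let $k\ge 1$ be an integer. For $z\in\partial B(k)$ and $x\in\Zt$ with $\big||x|-k\big|\ge 1$, we define
\begin{equation}\label{def_e}
e_K(x,z):=\frac{\Pt_x(\tau_{\partial B(k)}=\tau_z<\tau_K)}{\sqrt{G_{K\cup\partial B(k)}(x,x)}}.
\end{equation}
This quantity is \emph{local}: it depends on $K$ only through $K\cap\{|v|\le k\}$ if $|x|<k$, and only through $K\cap\{|v|\ge k\}$ if $|x|>k$.

\begin{lemma}\label{lemma_exit}
The function $e_K(x,z)$ is decreasing in $K$, and $G_{K\cup\partial B(k)}(x,x)\asymp G_K(x,x)$. If $\partial B(k)$ separates $x$ from $y$, then
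\begin{equation}\label{cut}
\frac{G_K(x,y)}{\sqrt{G_K(x,x)}}\asymp\sum_{z\in\partial B(k)}e_K(x,z)\,G_K(z,y).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $x\notin K$. Let $K':=K\cup\partial B(k)$, and let $H(z)$ be the numerator in (\ref{def_e}). Decomposing according to the edge along which $z$ is reached gives $H(z)=\frac1{2d}\sum_{z'}G_{K'}(x,z')$, where $z'$ ranges over the neighbors of $z$ with $I_{\{z,z'\}}\cap K=\emptyset$. By (\ref{green_hit}),
\[
e_K(x,z)=\sqrt{G_{K'}(x,x)}\cdot\frac1{2d}\sum\nolimits_{z'}\Pt_{z'}(\tau_x<\tau_{K'}).
\]
Both factors are decreasing in $K$.

Next, the strong Markov property and (\ref{green_hit}) give
\[
0\le G_K(x,x)-G_{K'}(x,x)=\sum_{z}H(z)G_K(z,x)\le G_K(x,x)\max_{z\in\partial B(k)}\Pt_z(\tau_x<\infty).
\]
Since $|x-z|\ge 1$, transience shows that the maximum is at most $1-c$. Hence $G_{K'}(x,x)\asymp G_K(x,x)$. Now (\ref{cut}) follows from $G_K(x,y)=\sum_zH(z)G_K(z,y)$.
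\end{proof}

\subsection{Loop soup and isomorphism theorem}

Let $\widetilde{\mathcal L}_{1/2}$ be the Brownian loop soup on $\Zt$ with intensity $1/2$, which is a Poisson point process of loops. By a \emph{$D$-cluster} we mean a cluster formed by the loops of $\widetilde{\mathcal L}_{1/2}$ that avoid $D$. The isomorphism theorem \cite[Proposition 2.1]{Lupu} states that the $D$-clusters have the same law as the sign clusters under $\PP^D$, i.e., the components of $\{\ph\ne 0\}$. In particular, they are a.s.\ open and bounded, and a given point outside $D$ a.s.\ belongs to one of them.

We write $A\con{D}A'$ if some $D$-cluster meets both $A$ and $A'$, and we drop the superscript when $D=\emptyset$. Let
\[
p_D(A,A'):=\PP\big(A\con{D}A'\big).
\]
This probability is decreasing in $D$. For a finite set $S$, let $\CC^D(S)$ be the union of $D$ and the closures of the $D$-clusters meeting $S$. This set is increasing in the loop soup, and is again a finite union of compact connected sets.

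\textbf{FKG inequality.} If $X_1,\dots,X_j$ are bounded, non-negative and decreasing functions of a Poisson point process, then $\EE[X_1\cdots X_j]\ge\EE[X_1]\cdots\EE[X_j]$. This follows by iterating \cite[Theorem 20.4]{LP}.

\subsection{Properties of the GFF}\label{subsection_GFF}

Under the isomorphism, the field vanishes on the boundary of $\CC^D(S)$. The strong Markov property (see \cite[Section 3]{Lupu} or \cite[Theorem 8]{DW}) therefore says that, given $\CC^D(S)$ and the field on it, the field on the complement has law $\PP^{\CC^D(S)}$. Its sign clusters are exactly the original sign clusters that miss $S$. Consequently, if an event $\mathsf A$ is determined by the $D$-clusters meeting $S$, then
\begin{equation}\label{markov}
\PP\big(\mathsf A,\ x\con{D}A,\ x\ncon{D}S\big)=\EE\big[p_{\CC^D(S)}(x,A);\mathsf A\big].
\end{equation}

The first estimate below is Lupu's two-point formula \cite[Proposition 5.2]{Lupu}. The second has the same proof and is needed only for $d=6$.

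\begin{lemma}\label{lemma_arcsine}
For any $D$, any $x,y\in\Zt$ and any finite $A\subset\Zt$,
\begin{align}
p_D(x,y)&\asymp\frac{G_D(x,y)}{\sqrt{G_D(x,x)G_D(y,y)}},\label{two_point}\\
p_D(x,A)&\gtrsim\Big(\sum_{v,v'\in A}G(v,v')\Big)^{-\frac12}\sum_{v\in A}\frac{G_D(x,v)}{\sqrt{G_D(x,x)}}.\label{point_set}
\end{align}
\end{lemma}

\begin{proof}
We may assume $x\notin D$ and $A\not\subset D$. Let $\Phi:=\sum_{v\in A}\ph_v$. Condition on the sign cluster of $x$ and the field on it. If this cluster misses $A$, then the conditional law of $\Phi$ is symmetric. Hence
\[
\tfrac2\pi\arcsin\big(\mathrm{Corr}(\ph_x,\Phi)\big)=\EE^D\big[\sgn(\ph_x)\sgn(\Phi)\big]\le p_D(x,A),
\]
with equality if $A$ is a single point. Here the first identity holds for every centered Gaussian pair. It remains to use $t\le\arcsin t\le\frac\pi2t$ on $[0,1]$ and $G_D\le G$.
\end{proof}

\textbf{Reduction to finite sets.} Suppose that no interval $I_e$ and no component of $D$ meets the closures of both $A$ and $A'$. This holds for the three probabilities in Theorem \ref{thm_QM} when $c_1$ is small and $C_1$ is large. Let $\widehat A$ be the countable set consisting of the extreme points of $\overline{A\cap I_e}$ for all edges $e$, and define $\widehat A'$ likewise. Every path from $A$ to $A'$ contains a simple path from $\widehat A$ to $\widehat A'$.

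Almost surely, $\ph$ has no zero in $(\widehat A\cup\widehat A'\cup\Z^d)\setminus D$. Since $\ph$ is locally Brownian, a.s.\ no zero outside $D$ is a local minimum, and $\ph$ takes negative values immediately on every segment leaving $D$. Thus, if $\ph\ge 0$ on such a simple path, then $\ph>0$ on it. Conversely, a sign cluster meeting $\widehat A$ also meets $A$, because it is open. By the symmetry of the field,
\begin{equation}\label{reduction}
\tfrac12p_D(\widehat A,\widehat A')\le\PP^D\big(A\pos A'\big)\le p_D(\widehat A,\widehat A').
\end{equation}
We can now exhaust $\widehat A_1$ and $\widehat A_2$ by finite sets. Hence it suffices to prove the estimates of Theorem \ref{thm_QM} for $p_D$, with finite target sets contained in the closures of the prescribed regions. \emph{From now on, all target sets are finite.} We also use (\ref{reduction}) to pass between $p_\emptyset$ and $\theta_d,\rho_d$.

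\section{Decomposition at the first connected point}\label{section_first}

The following identities express set-to-set connecting probabilities through two-point functions.

\begin{lemma}\label{lemma_first}
For any $D$, any finite $A_1,A_2\subset\Zt$ and any $v\in\Zt$,
\begin{align}
p_D(A_1,A_2)&=\sum_{x\in A_1}\EE\Big[p_{\CC^D(A_1^x)}(x,A_2);\,A_1^x\ncon{D}A_2\Big],\label{first_one}\\
p_D(A_1,v)&=\sum_{x\in A_1}\EE\Big[p_{\CC^D(A_1^x)}(x,v)\Big],\label{first_point}\\
p_D(A_1,A_2)&=\sum_{x\in A_1,\,y\in A_2}\EE\Big[p_{\CC^D(A_1^x\cup A_2^y)}(x,y);\,A_1^x\ncon{D}A_2\Big].\label{first_two}
\end{align}
\end{lemma}

\begin{proof}
All connections in this proof are made by $D$-clusters. A point $x$ is the first point of $A_1$ connected to $A_2$ if and only if
\[
A_1^x\nleftrightarrow A_2,\qquad x\leftrightarrow A_2,\qquad x\nleftrightarrow A_1^x,
\]
where the third condition follows from the other two. Thus (\ref{markov}) with $S=A_1^x$ gives (\ref{first_one}). When $A_2=\{v\}$ the restriction can be dropped, since $p_K(x,v)=0$ for $v\in K$. This gives (\ref{first_point}).

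Similarly, $x$ is the first point of $A_1$ connected to $A_2$, and $y$ is the first point of $A_2$ connected to $x$, if and only if
\[
A_1^x\nleftrightarrow A_2,\qquad x\leftrightarrow y,\qquad x\nleftrightarrow A_1^x\cup A_2^y.
\]
Thus (\ref{markov}) with $S=A_1^x\cup A_2^y$ gives (\ref{first_two}).
\end{proof}

For a finite set $A$ whose points all satisfy $\big||x|-k\big|\ge 1$, we define the \emph{exit mass}
\begin{equation}\label{def_mass}
\mm_D(A,k):=\sum_{x\in A}\ \sum_{z\in\partial B(k)}\EE\big[e_{\CC^D(A^x)}(x,z)\big].
\end{equation}
For a single point, Lemma \ref{lemma_exit} gives
\begin{equation}\label{mass_point}
\mm_\emptyset(x,k)\asymp\Pt_x(\tau_{\partial B(k)}<\infty).
\end{equation}

\begin{lemma}\label{lemma_SL}
If $\partial B(k)$ separates $A_1$ from $A_2$, then for any $D$,
\[
p_D(A_1,A_2)\lesssim\mm_D(A_1,k)\max_{z\in\partial B(k)}p_D(z,A_2).
\]
\end{lemma}

\begin{proof}
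Let $x\in A_1$ and $y\in A_2$, and let $K$ be any finite union of compact connected sets. By (\ref{two_point}), (\ref{cut}) and $G_K(z,z)\lesssim 1$,
\[
p_K(x,y)\lesssim\sum_{z\in\partial B(k)}e_K(x,z)\,p_K(z,y).
\]
Apply this with $\CC^K(A_2^y)$ in place of $K$, and use $e_{\CC^K(A_2^y)}\le e_K$. Taking expectations and summing over $y$, we obtain from (\ref{first_point}), applied on both sides, that
\[
p_K(x,A_2)\lesssim\sum_{z\in\partial B(k)}e_K(x,z)\,p_K(z,A_2).
\]
Now take $K=\CC^D(A_1^x)$, for which $p_K(z,A_2)\le p_D(z,A_2)$, and substitute the result into (\ref{first_one}).
\end{proof}

For example, take $A_1=\{v\}$, $A_2=\partial B(n)$ and $k=2n$, where $n\ge 1$ is an integer. By (\ref{mass_point}) and (\ref{green_free}),
\begin{equation}\label{point_box}
p_\emptyset(v,\partial B(n))\lesssim n^{d-2}\theta_d(n)\,|v|^{2-d}\quad\text{for }|v|\ge 2n+1.
\end{equation}

\section{Factorization of connecting probabilities}\label{section_factor}

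Throughout this section, $n,r,R,M$ are integers such that
\begin{equation}\label{scales}
n\ge 1,\qquad r\ge 8n,\qquad R\ge 4r,\qquad M\ge 4R.
\end{equation}
The two target sets will lie in $\{|v|\le n\}$ and $\{|v|\ge M\}$, and we will cut at $\partial B(r)$ and $\partial B(R)$. With $W$ as in (\ref{green_annulus}), we define
\[
\KK:=W\cup\CC^\emptyset\big(\partial B(n)\cup\partial B(M)\big).
\]
This set contains all the clusters that we will delete. Its effect on the Green's function is measured by
\begin{equation}\label{def_delta}
\delta:=\begin{cases}\rho_d(n,r/2)+\rho_d(2R,M)&\text{if }3\le d\le 5,\\[2pt] n^{d-2}\theta_d(n)\,r^{4-d}+R^2\theta_d(M/2)&\text{if }d\ge 6.\end{cases}
\end{equation}

\begin{lemma}\label{lemma_green}
There exists $c_2>0$ such that if $\delta\le c_2$, then
\[
\EE\big[G_\KK(z,w)\big]\gtrsim R^{2-d}
\]
for all $z,w\in\Z^d$ with $r\le|z|,|w|\le R$ and $|z-w|\ge R/4$.
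\end{lemma}

\begin{proof}
When $d\le 5$, we have $\PP(\KK\ne W)\le 2\delta$, so the claim follows from (\ref{green_annulus}).

Let $d\ge 6$ and $V:=\{v\in\Z^d:r/2-1<|v|\le 2R\}$. Every point of $\KK\setminus W$ lies on an edge with an endpoint $v\in V$ that is connected to $\partial B(n)\cup\partial B(M)$. The Brownian motion from $z$ meets the edges at $v$ with probability at most $CG(z,v)$, and $G(\cdot,w)\lesssim G(v,w)$ on these edges. Therefore,
\begin{align*}
G_W(z,w)-G_\KK(z,w)&=\widetilde{\EE}_z\big[G_W(\widetilde S_{\tau_\KK},w);\tau_\KK<\tau_W\big]\\
&\lesssim\sum_{v\in V}G(z,v)G(v,w)\mathbf 1_{\{v\leftrightarrow\partial B(n)\cup\partial B(M)\}}.
\end{align*}
Since $|z-w|\ge R/4$, one of $G(z,v)$ and $G(v,w)$ is at most $CR^{2-d}$. Taking expectations and using (\ref{point_box}), we get
\begin{align*}
&G_W(z,w)-\EE\big[G_\KK(z,w)\big]\\
&\qquad\lesssim R^{2-d}\max_{u\in\{z,w\}}\sum_{v\in V}G(u,v)\big[n^{d-2}\theta_d(n)|v|^{2-d}+\theta_d(M/2)\big]\lesssim\delta R^{2-d}.
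\end{align*}
The last step uses $\sum_{v\in V}G(u,v)|v|^{2-d}\lesssim|u|^{4-d}\le r^{4-d}$ and $\sum_{v\in V}G(u,v)\lesssim R^2$. For small $c_2$, the claim again follows from (\ref{green_annulus}).
\end{proof}

We call $(n,r,R,M)$ \emph{good} if it satisfies (\ref{scales}) and
\begin{equation}\label{good}
\delta\le c_2,\qquad\rho_d(n,R)+\rho_d(r,M)\le\tfrac14.
\end{equation}

\begin{proposition}\label{prop_factor}
Let $d\ge 3$ and let $(n,r,R,M)$ be good. For any $A_1,D_1\subset\{|v|\le n\}$ and $A_2,D_2\subset\{|v|\ge M\}$,
\begin{equation}\label{factor}
p_{D_1\cup D_2}(A_1,A_2)\asymp R^{2-d}\,\mm_{D_1}(A_1,r)\,\mm_{D_2}(A_2,R).
\end{equation}
\end{proposition}

\begin{proof}
Write $D:=D_1\cup D_2$, $\mm_1:=\mm_{D_1}(A_1,r)$ and $\mm_2:=\mm_{D_2}(A_2,R)$. For $i\in\{1,2\}$ and $x\in A_i$, let
\[
K_x:=\CC^{D_i}(A_i^x).
\]
A cluster that meets $A_1\cup A_2$ and leaves $W$ must meet $\partial B(n)\cup\partial B(M)$. Hence $K_x\subset\KK$. Consider the decreasing event
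\[
\mathsf F:=\{\partial B(n)\nleftrightarrow\partial B(R)\}\cap\{\partial B(r)\nleftrightarrow\partial B(M)\}.
\]
By (\ref{good}), $\PP(\mathsf F)\ge\frac12$. Almost surely no lattice point lies on the boundary of an $\emptyset$-cluster, so on $\mathsf F$ we have
\begin{equation}\label{on_F}
K_x\subset\{|v|<R\}\ \text{ for }x\in A_1,\qquad K_y\subset\{|v|>r\}\ \text{ for }y\in A_2.
\end{equation}
Below, $x,y,z,w$ range over $A_1$, $A_2$, $\partial B(r)$, $\partial B(R)$ respectively.

\textbf{Lower bound.} Let $K:=K_x\cup K_y$. Then $\CC^D(A_1^x\cup A_2^y)\subset K\subset\KK$. By (\ref{two_point}) and two applications of (\ref{cut}),
\[
p_{\CC^D(A_1^x\cup A_2^y)}(x,y)\ge p_K(x,y)\gtrsim\sum_{z,w}e_K(x,z)\,G_\KK(z,w)\,e_K(y,w).
\]
On $\mathsf F$, locality and (\ref{on_F}) give $e_K(x,z)=e_{K_x}(x,z)$ and $e_K(y,w)=e_{K_y}(y,w)$. Moreover, $\mathsf F$ implies that $A_1^x$ is not connected to $A_2$. Thus (\ref{first_two}) yields
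\[
p_D(A_1,A_2)\gtrsim\sum_{x,y,z,w}\EE\big[e_{K_x}(x,z)\cdot G_\KK(z,w)\cdot e_{K_y}(y,w)\cdot\mathbf 1_{\mathsf F}\big].
\]
All four factors are decreasing functions of the loop soup. By the FKG inequality and Lemma \ref{lemma_green}, the right-hand side is at least
\[
\PP(\mathsf F)\,\mm_1\mm_2\min_{z,w}\EE\big[G_\KK(z,w)\big]\gtrsim R^{2-d}\mm_1\mm_2.
\]

\textbf{Upper bound.} We apply Lemma \ref{lemma_SL} first to $A_1$ with $k=r$, and then to $A_2$ with $k=R$:
\[
p_D(A_1,A_2)\lesssim\mm_D(A_1,r)\max_zp_{D_2}(A_2,z)\lesssim\mm_D(A_1,r)\,\mm_2\max_{z,w}p_\emptyset(w,z).
\]
By (\ref{two_point}), the last maximum is at most $CR^{2-d}$. It remains to compare $\mm_D(A_1,r)$ with $\mm_1$. On $\mathsf F$, the loops in the $D_1$-clusters meeting $A_1$ all avoid $D_2$, so $\CC^D(A_1^x)=K_x\cup D_2$. By locality and the FKG inequality,
\[
\mm_1\ge\sum_{x,z}\EE\big[e_{\CC^D(A_1^x)}(x,z);\mathsf F\big]\ge\tfrac12\mm_D(A_1,r).\qedhere
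\]
\end{proof}

\section{Quasi-multiplicativity}\label{section_QM}

We now prove Theorem \ref{thm_QM}, in the form given at the end of Section \ref{subsection_GFF}. Since $\partial B(N)=\partial B(\lfloor N\rfloor)$, we may assume that $N$ is an integer, at the cost of changing $c_1$ and $C_1$. We may also assume that the box containing $A_1$ has radius at least $1$. Otherwise $A_1=\emptyset$ and $\mathbf P=\mathbf P_1=0$.

\subsection{Proof of Theorem \ref{thm_QM} for $d\ne 6$}\label{subsection_not_six}

Let $\kappa:=1\vee\frac{d-4}2$. We claim that there are integers $L,C_2$ such that
\[
(n,Ln,\lfloor M/L\rfloor,M)\ \text{ is good whenever }n\ge 1\text{ and }M\ge C_2n^\kappa.
\]
Indeed, (\ref{scales}) holds if $L\ge 8$ and $C_2\ge 4L^2$. By (\ref{input_low}) and (\ref{input_high}), this quadruple satisfies $\delta\lesssim L^{-1/2}$ and $\rho_d(n,R)+\rho_d(r,M)\le C(L)C_2^{-1/2}$. So we choose first $L$ and then $C_2$ large.

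For such $n$ and $M$, the right-hand side of (\ref{factor}) is a function of $(A_1,D_1)$ times a function of $(A_2,D_2)$. We may replace the first pair by $(\{\oo\},\emptyset)$, the second pair by $(\partial B(M),\emptyset)$, or both. Comparing the four resulting estimates gives
\begin{equation}\label{cross_ratio}
p_{D_1\cup D_2}(A_1,A_2)\,\theta_d(M)\asymp p_{D_1}(A_1,\partial B(M))\,p_{D_2}(\oo,A_2)
\end{equation}
for all $A_1,D_1\subset\{|v|\le n\}$ and $A_2,D_2\subset\{|v|\ge M\}$.

Now let the sets be as in Theorem \ref{thm_QM}, with $c_1:=1/C_2$ and $C_1:=2C_2$. Put $n:=\lfloor c_1N^{1/\kappa}\rfloor$ and $M:=\lfloor C_1N^\kappa\rfloor$. Then $N\ge C_2n^\kappa$ and $M\ge C_2N^\kappa$. At the scales $(n,N)$, (\ref{cross_ratio}) reads
\[
p_{D_1\cup D_2}(A_1,A_2)\,\theta_d(N)\asymp p_{D_1}(A_1,\partial B(N))\,p_{D_2}(\oo,A_2).
\]
At the scales $(N,M)$, with $(\partial B(N),\emptyset)$ as the first pair, it reads
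\[
p_{D_2}(\partial B(N),A_2)\,\theta_d(M)\asymp\rho_d(N,M)\,p_{D_2}(\oo,A_2).
\]
Eliminating $p_{D_2}(\oo,A_2)$, we obtain
\begin{equation}\label{final_not_six}
p_{D_1\cup D_2}(A_1,A_2)\asymp\frac{\theta_d(M)}{\theta_d(N)\rho_d(N,M)}\;p_{D_1}(A_1,\partial B(N))\,p_{D_2}(A_2,\partial B(N)).
\end{equation}
By (\ref{input_low}) and (\ref{input_high}), the fraction is of order $1$ for $3\le d\le 5$, and of order $N^{6-d}$ for $d\ge 7$. This proves (\ref{QM_low}) and (\ref{QM_high}). \qed

\subsection{Proof of Theorem \ref{thm_QM} for $d=6$}

Here we use a single quadruple with $r<N<R$, and compare
\[
q_i:=p_{D_i}(A_i,\partial B(N)),\qquad i\in\{1,2\},
\]
with the exit masses directly.

The function $\lambda(t):=t^{\varsigma(t)}$ is non-decreasing on $[1,\infty)$. It satisfies $\lambda(2t)\lesssim\lambda(t)$ and, since $\sqrt2<\frac32$, also $\lambda(t^2)\lesssim\lambda(t)^{3/2}$. Write $\lambda:=\lambda(N)$. For a small constant $\epsilon>0$, let $c_1:=\epsilon$, $C_1:=1/\epsilon$ and
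\[
n:=\lfloor\epsilon N/\lambda\rfloor,\qquad r:=\big\lfloor N/(2\sqrt\lambda)\big\rfloor,\qquad R:=2N,\qquad M:=\lfloor N\lambda/\epsilon\rfloor.
\]
Recall that $n\ge 1$. Hence (\ref{scales}) holds for $\epsilon\le\frac1{32}$. It also follows that $M\le N^2$, and so $\lambda(M)\lesssim\lambda^{3/2}$. By (\ref{input_six}), with constants independent of $\epsilon$,
\begin{align*}
n^4\theta_6(n)r^{-2}&\lesssim(n/r)^2\lambda\lesssim\epsilon^2,&R^2\theta_6(M/2)&\lesssim(N/M)^2\lambda^{3/2}\lesssim\epsilon^2,\\
\rho_6(n,R)\le\rho_6(n,N)&\lesssim(n/N)^2\lambda^2\lesssim\epsilon^2,&\rho_6(r,M)&\lesssim(r/M)^2\lambda^3\lesssim\epsilon^2.
\end{align*}
We fix $\epsilon$ so that $(n,r,R,M)$ is good and $q_1\le 2\rho_6(n,N)\le\frac12$. With the notations $\mm_i$ and $K_x$ from the proof of Proposition \ref{prop_factor}, we then have
\begin{equation}\label{six_factor}
p_{D_1\cup D_2}(A_1,A_2)\asymp N^{-4}\mm_1\mm_2.
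\end{equation}
We claim that for $i\in\{1,2\}$,
\begin{equation}\label{six_mass}
N^{-2}\mm_i\lesssim q_i\lesssim\theta_6(N/2)\,\mm_i.
\end{equation}

Let $k_1:=r$ and $k_2:=R$. The set $\partial B(k_i)$ separates $A_i$ from $\partial B(N)$, and its distance to $\partial B(N)$ is at least $N/2=R/4$. Thus the upper bound in (\ref{six_mass}) follows from Lemma \ref{lemma_SL}.

For the lower bound, note that $\sum_{v,v'\in\partial B(N)}G(v,v')\lesssim N^6$. We use (\ref{first_one}), (\ref{point_set}), (\ref{cut}) and $K_x\subset\KK$, and then the FKG inequality and Lemma \ref{lemma_green}:
\begin{align*}
q_i&\gtrsim N^{-3}\sum_{x\in A_i}\ \sum_{z\in\partial B(k_i)}\ \sum_{v\in\partial B(N)}\EE\Big[e_{K_x}(x,z)\,G_\KK(z,v);\,A_i\ncon{D_i}\partial B(N)\Big]\\
&\gtrsim N^{-3}\cdot\mm_i\cdot N^5\cdot N^{-4}\cdot(1-q_i)=N^{-2}\mm_i(1-q_i).
\end{align*}
This proves the lower bound if $q_i\le\frac12$, and in particular for $i=1$. If $q_2>\frac12$, it suffices to check that $N^{-2}\mm_2\lesssim 1$. Proposition \ref{prop_factor} with first pair $(\{\oo\},\emptyset)$, together with (\ref{mass_point}) and $\delta\le c_2$, gives
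\[
N^{-4}\mm_2\asymp p_{D_2}(\oo,A_2)\le 2\theta_6(M/2)\lesssim N^{-2}.
\]
Hence (\ref{six_mass}) holds. Combining it with (\ref{six_factor}), we get
\begin{equation}\label{six_final}
\big[N^2\theta_6(N/2)\big]^{-2}q_1q_2\lesssim p_{D_1\cup D_2}(A_1,A_2)\lesssim q_1q_2.
\end{equation}
By (\ref{input_six}), this implies (\ref{QM_six}) and completes the proof of Theorem \ref{thm_QM}. \qed

\begin{remark}[the one-arm estimates suffice]\label{remark_crossing}
The bounds on $\rho_d$ were quoted for brevity. Those that we used follow from the bounds on $\theta_d$, as we now show.

For $v\in\partial B(2n)$, let $a(v)$ be the probability that a simple random walk from $v$ reaches $\partial B(4n)$ before returning to $B(2n)$. Then $\sum_va(v)\lesssim n^{d-2}$. For $x\in\partial B(n)$, the last-exit decomposition gives $\Pt_x(\tau_{\partial B(4n)}<\tau_K)\le\sum_vG_K(x,v)a(v)$. By Lemma \ref{lemma_exit} and (\ref{two_point}), this implies $\sum_{z\in\partial B(4n)}e_K(x,z)\lesssim\sum_va(v)p_K(x,v)$. Hence, by (\ref{first_point}),
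\[
\mm_\emptyset(\partial B(n),4n)\lesssim\sum\nolimits_va(v)\,p_\emptyset(\partial B(n),v)\lesssim n^{d-2}\theta_d(n).
\]
Lemma \ref{lemma_SL} now gives $\rho_d(n,M)\lesssim n^{d-2}\theta_d(n)\theta_d(M/2)$ for $M\ge 8n$ (compare \cite[Section 3]{CDone}). This yields the upper bounds on $\rho_d$ in (\ref{input_low})--(\ref{input_high}), which are trivial for $M<8n$.

A lower bound on $\rho_d$ was needed only to evaluate the fraction in (\ref{final_not_six}). In the setting of that formula, cover $\partial B(2LN)$ by boundedly many translates of $B(N)$ centered on it. By a union bound and translation invariance, some $v\in\partial B(2LN)$ satisfies $p_\emptyset(\partial B(N),v)\gtrsim\theta_d(2LN)\asymp\theta_d(N)$. Lemma \ref{lemma_SL} then shows that $\mm_\emptyset(\partial B(N),LN)\gtrsim N^{d-2}\theta_d(N)$. Finally, Proposition \ref{prop_factor}, applied with $A_1=\partial B(N)$ and with $A_1=\{\oo\}$, gives the required bound
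\[
\rho_d(N,M)\asymp\mm_\emptyset(\partial B(N),LN)\,\theta_d(M)\gtrsim N^{d-2}\theta_d(N)\theta_d(M).
\]
\end{remark}

\end{document}
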